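\documentclass[10pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Perfect constant-weight codes over alphabets of even size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $J_{q+1}(n,w)$ be the space of words of length $n$ and weight $w$ over $q+1$ symbols. The nontrivial nonbinary perfect codes with $n>w$ in the literature all have $n=w+1$ and $q$ a power of two, and Etzion recorded as open whether there are others. We show that there are. For every odd prime power $q\ge5$, every $r\ge1$, and all sufficiently large $w$, the space $J_{q+1}(w+r,w)$ contains a perfect single-error-correcting code if and only if $w=\frac{q^m-1}{q-1}$ for some $m$. This gives the first perfect constant-weight codes with $n>w$ over nonbinary alphabets of even size. The construction replaces the extended Hamming code, which does not exist in odd characteristic, by a family of nonlinear syndrome maps.
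\end{abstract}

\section{Introduction}\label{sec:introduction}

Which spaces of constant-weight words contain a perfect code? Take an alphabet with one zero symbol and $q\ge2$ nonzero symbols. Let $J_{q+1}(n,w)$ be the set of words of length $n$ with exactly $w$ nonzero entries, under the Hamming metric. A code $C\subseteq J_{q+1}(n,w)$ of minimum distance at least three satisfies the sphere-packing bound
\begin{equation}\label{eq:packing}
 |C|\,\bigl(1+w(q-1)\bigr)\le\binom nw q^w,
\end{equation}
and we call it \emph{perfect} when equality holds. For $n=w$ these are the usual perfect single-error-correcting codes over $q$ symbols. We are concerned with $n>w$.

The binary form of the problem goes back to Delsarte~\cite{Delsarte}, whose conjecture that the Johnson scheme has no nontrivial perfect code was recently proved by Etzion, Zhang and Zhong~\cite{EZZ}. Nonbinary examples do exist. Svanstr\"om~\cite{Svanstrom} and van Lint and Tolhuizen~\cite{vLT} constructed perfect codes in $J_3(2^m,2^m-1)$, and the latter paper shows that these are the only ternary parameters. Krotov~\cite{Krotov01,Krotov08} found many inequivalent codes with the same parameters. Etzion and van Lint~\cite{EvL} constructed perfect codes in $J_{q+1}(q+2,q+1)$ for $q=2^k\ge4$.

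All these codes have $n=w+1$ and $q$ a power of two. Etzion~\cite[Section~4.2]{Etzion} lists them and states that it is not known whether any further nontrivial perfect constant-weight codes exist; see also the account of Shi, Xia and Krotov~\cite{SXK}. The restriction on the alphabet has a clear source. The constructions are related to extended Hamming codes of distance four. For odd $q$ there is no such linear extension, because it would give $q+2$ points of $\mathrm{PG}(2,q)$ with no three collinear~\cite{Bose}. We therefore ask:
\begin{quote}
\emph{Can a perfect code in $J_{q+1}(n,w)$ with $n>w$ exist when $q$ is odd?}
\end{quote}

A count shows where the difficulty lies. Let $w=(q^m-1)/(q-1)$ and $n=w+1$. Put a Hamming code on $w$ coordinates, and let the remaining coordinate stand in for whichever one is zero. The code obtained on each support then occupies a line in the syndrome space $\F_q^m$. Pairwise disjoint lines would give minimum distance three, but $w$ such lines need $qw>q^m$ points. There are fewer than $q$ syndromes per coordinate, in fact only about $q-1$, so different supports must be made to share syndromes.

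Theorem~\ref{thm:reduction} reduces the problem to one finite instance of such sharing. We define a \emph{separated family} of syndrome maps, whose \emph{cost} is the number of syndromes it uses per coordinate. A single family of cost less than $q-1$ yields perfect codes with any prescribed number of zeros and every large Hamming weight. The proof tiles a projective space by copies of the family and places the copies by a hypergraph matching.

We then construct a separated family of cost at most $q^3/(q^2+2q-3)$ for every odd prime power $q\ge5$. It combines a quadratic parity check with nonlinear permutations of partial syndromes, chosen from an array in which no two entries of a row sum to zero. This proves Theorem~\ref{thm:main}: for fixed $r\ge1$ and large $w$,
\[
 J_{q+1}(w+r,w)\text{ contains a perfect code}
 \quad\Longleftrightarrow\quad
 w=\frac{q^m-1}{q-1}\text{ for some }m.
\]
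Corollary~\ref{cor:diameter} shows that the codes lie outside all six families in Etzion's list of diameter perfect constant-weight codes. The construction does not cover $q=3$, and we do not compute the threshold for $w$.

Section~\ref{sec:families} introduces separated families and proves the reduction. Section~\ref{sec:odd} constructs the family in odd characteristic and proves the existence criterion. Section~\ref{sec:conclusion} states two remaining questions.

\section{Separated families of syndrome maps}\label{sec:families}

From now on $q$ is a prime power, and vector spaces are finite-dimensional over $\F_q$. We identify the nonzero symbols with the elements of $\F_q$ and write $*$ for the zero symbol.

A map $\Phi:\F_q^X\to V$ is \emph{perfect on $X$} if it is bijective on every Hamming ball of radius one. Each fibre of $\Phi$ is then a perfect code in $\F_q^X$. Composing a perfect map with a permutation of $V$ gives another perfect map. We also regard $\Phi$ as a function of longer words, by ignoring the coordinates outside $X$.

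Let $\PP(W)$ be the set of one-dimensional subspaces of $W$, and choose a spanning vector $h_i$ for each $i\in\PP(W)$. The Hamming syndrome map
\[
 \sigma_W(x)=\sum_{i\in\PP(W)}x_ih_i
\]
is perfect on $\PP(W)$. Another choice of the $h_i$ only rescales coordinates, so we may use any convenient choice.

\begin{definition}\label{def:family}
Let $\emptyset\ne I\subseteq\PP(W)$ and $S\subseteq W$. A \emph{separated family} of type $(W,I,S)$ consists of maps $\Psi_i:\F_q^{\PP(W)\cup\{\infty\}}\to W$, $i\in I$, such that
\begin{enumerate}[label=\textup{(S\arabic*)}]
 \item $\Psi_i$ does not depend on $x_i$ and is perfect on the other coordinates;
 \item $\Psi_i(x)\ne\Psi_j(x)$ for all $x$ and all distinct $i,j\in I$;
 \item $\Psi_i(x)-\sigma_W(x)\in S$ for all $x$ and all $i\in I$.
\end{enumerate}
The \emph{cost} of the family is $|S|/|I|$.
\end{definition}

The \emph{trivial family} has $W=S=\langle h_i\rangle$ and the single map $\Psi_i(x)=x_\infty h_i$. Its cost is $q$.

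\begin{theorem}\label{thm:reduction}
Suppose that there is a separated family over $\F_q$ of cost less than $q-1$, and let $r\ge1$. For all sufficiently large $m$, the space $J_{q+1}(w+r,w)$ with $w=(q^m-1)/(q-1)$ contains a perfect code.
\end{theorem}

The proof rests on three lemmas. The first is the classical concatenation of perfect codes (see Heden~\cite{Heden} and Romanov~\cite{Romanov}), stated for syndrome maps.

\begin{lemma}\label{lem:substitution}
Let $W_1,\ldots,W_t\le V$ meet pairwise in zero, and put $X_0=\PP(V)\setminus\bigcup_a\PP(W_a)$. Let $X_0,X_1,\ldots,X_t$ be pairwise disjoint, and let $\Phi_a:\F_q^{X_a}\to W_a$ be perfect for $1\le a\le t$. Then
\[
 \sum_{i\in X_0}x_ih_i+\Phi_1+\cdots+\Phi_t
\]
is a perfect map to $V$ on $X_0\cup\cdots\cup X_t$.
\end{lemma}

\begin{proof}
Fix a word. The changes of one coordinate in $X_a$, for $a\ge1$, add each element of $W_a\setminus\{0\}$ to the value exactly once. The changes of a coordinate $i\in X_0$ add each nonzero multiple of $h_i$ exactly once. These sets partition $V\setminus\{0\}$.
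\end{proof}

In particular, if $W\le V$, then the maps $\Psi_i+\sigma_V-\sigma_W$ turn a family of type $(W,I,S)$ into one of type $(V,I,S)$. Separated families can therefore be transported along injective linear maps.

The second lemma distributes the coordinates of a long Hamming code among copies of a given family. We prescribe a multiplicative character on a subspace so that multiplicative translates tile the ambient space. This is Wilson's cyclotomic method~\cite{Wilson}, in a form close to the one used for cyclic perfect codes by Li and Yuan~\cite[Section~3]{LiYuan}. It needs Weil's bound~\cite[Theorem~5.41]{LN}. Let $\chi$ be a multiplicative character of order $k>1$ of a finite field $F$, and let $f\in F[T]$ be monic, not a $k$th power, with $d\ge1$ distinct roots in its splitting field. Then
\begin{equation}\label{eq:weil}
 \Bigl|\sum_{\theta\in F}\chi(f(\theta))\Bigr|\le(d-1)\sqrt{|F|}.
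\end{equation}

\begin{lemma}\label{lem:partition}
Suppose that there is a separated family of cost less than $q-1$. There are constants $\varepsilon>0$ and $c_0$ such that, for every space $V$ of sufficiently large dimension, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $\PP(V)$ is a disjoint union of sets $\PP(W)$ with $|W|\le c_0$.
 \item Each of these sets $\PP(W)$ is a disjoint union of sets $I$, each carrying a separated family of some type $(W,I,S_I)$.
 \item The sum of $|S_I|$ over all these sets $I$ is at most $(1-\varepsilon)|V|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the given family have type $(W_0,I_0,S_0)$. Put $t=q(q-1)$ and $k=t|I_0|+1$. The space $W'=W_0^t\oplus\F_q$ carries $t$ copies of the given family and one trivial family. Their index sets are disjoint, and their union $I'$ has $k$ points. Since $(q-1)|I_0|-|S_0|\ge1$ and $t>1$,
\begin{equation}\label{eq:slack}
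 t|S_0|+q<(q-1)k.
\end{equation}

As $k$ is coprime to $q(q-1)$, there are arbitrarily large fields $F=\F_{q^d}$ with a multiplicative character $\chi$ of order $k$. This character is trivial on $\F_q^\times$, so it is defined on $\PP(F)$. We claim that, for large $F$, there is an injective linear map $\phi:W'\to F$ for which $\chi\circ\phi$ takes any prescribed $k$th roots of unity on $\PP(W')$.

We define $\phi$ on one basis vector at a time. Let $E$ be the image constructed so far. If the next basis vector is sent to $\theta\in F\setminus E$, the new points of the image are spanned by the elements $\theta+a$, $a\in E$, each point occurring once. The number of $\theta$ for which $\chi(\theta+a)$ has a prescribed value $\zeta_a$ for every $a$ is
\[
 k^{-|E|}\sum_{\theta\in F\setminus E}\ \prod_{a\in E}\ \sum_{j=0}^{k-1}
 \bigl(\zeta_a^{-1}\chi(\theta+a)\bigr)^j.
\]
Expand the product. The term with all exponents zero contributes $k^{-|E|}(|F|-|E|)$. By \eqref{eq:weil}, the other terms together have absolute value at most $|E|(\sqrt{|F|}+1)$. Since $|E|\le|W'|$, the count is positive for large $F$. This proves the claim.

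Fix such an $F$, and choose $\phi$ so that $\chi$ is injective on $\phi(I')$. As $\beta$ runs through representatives of $\ker\chi/\F_q^\times$, the sets $\beta\phi(I')$ partition $\PP(F)$. Transport our $t+1$ families along each map $\beta\phi$. We obtain a partition of $\PP(F)$ as in \textup{(ii)}, and \eqref{eq:slack} gives
\[
 \sum_I|S_I|=\frac{|\PP(F)|}{k}\bigl(t|S_0|+q\bigr)<|F|-1.
\]

It remains to use a standard partial spread~\cite{Beutelspacher}. If $\dim V\ge2d$, write $V=F\oplus V'$, regard $V'$ as a field, and fix an injective $\F_q$-linear map $\iota:F\to V'$. The subspaces $\{(a,\beta\iota(a)):a\in F\}$, $\beta\in V'$, partition the points of $V$ outside $V'$. Repeating this in $V'$, we cover $\PP(V)$ by disjoint copies of $\PP(F)$, apart from the points of one subspace of dimension less than $2d$. Give each remaining point its own trivial family. Then
\[
 \sum_I|S_I|\le\frac{|F|-2}{|F|-1}\,|V|+q^{2d+1},
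\]
so $\varepsilon=1/|F|$ and $c_0=|F|$ work for large $V$.
\end{proof}

The third lemma is the case of a theorem of Delcourt and Postle~\cite[Theorem~1.16]{DP} in which no configurations are forbidden. The \emph{codegree} of two distinct vertices is the number of edges containing both. Degrees and codegrees count multiple edges.

\begin{lemma}\label{lem:matching}
For all $\kappa\ge2$ and $\delta>0$, the following holds for large $D$. Let $\mathcal G$ be a multihypergraph on $\mathcal A\sqcup\mathcal B$ in which every edge has at most $\kappa$ vertices, exactly one of them in $\mathcal A$. Suppose that all codegrees are at most $D^{1/2}$, all degrees in $\mathcal A$ are at least $(1+\delta)D$, and all degrees in $\mathcal B$ are at most $D$. Then $\mathcal G$ has a matching covering $\mathcal A$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $V=\F_q^m$, $N=q^m$ and $X=\PP(V)$. The coordinate set will be $X\cup\Omega$, where $\Omega$ is a set of $r$ \emph{spare} coordinates. Apply Lemma~\ref{lem:partition}, and call its sets $\PP(W)$ \emph{components} and its sets $I$ \emph{units}. For $i\in X$, let $\Psi_i$ be the map indexed by $i$, and let $(W_i,I_i,S_i)$ be the type of its family. All implied constants below are independent of $m$.

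\emph{Sets of missing coordinates.}
Let $K\subseteq X\cup\Omega$ with $|K|\le r$, and put $W_K=\sum_{i\in K\cap X}W_i$. An element $i\in K\cap X$ is \emph{isolated} in $K$ if no other element of $K$ lies in its component. Spare coordinates are never isolated. We abbreviate $K\setminus\{i\}$ to $K-i$ and $K\cup\{i\}$ to $K+i$.

Write $K\sim K'$ if $K'$ is obtained from $K$ by replacing each isolated element by an element of the same unit. This is an equivalence relation. Each class $[K]$ has $O(1)$ members, and they have the same subspace $W_K$, of size $O(1)$. The replacement gives a canonical bijection $K\to K'$. The definition implies two facts.
\begin{enumerate}[label=\textup{(E\arabic*)}]
 \item If the bijection $K\to K'$ sends $i$ to $i'$, then it restricts to an equivalence $K-i\sim K'-i'$.
 \item If $H\sim H'$ and $i\notin H$ is isolated in $H+i$, then $H+i\sim H'+i$.
\end{enumerate}

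A \emph{labelling} of $K$ is an injection $\alpha:K\to\Omega$. We identify labellings of equivalent sets through the canonical bijection. A set of size $r$ or $r-1$ has $r!$ labellings, and each labelling of an $(r-1)$-set $H$ extends uniquely to any $r$-set containing $H$.

For $i\in K\cap X$, let $\alpha^*(i)$ be the first term of $\alpha(i),\alpha^2(i),\ldots$ outside $K$. Since $\alpha$ is injective and $i$ is not in its image, this term exists, and $\alpha^*:K\cap X\to\Omega\setminus K$ is injective. For $|K|=r$ it is bijective, by counting. If $|K|=r$ and $i\in K\cap X$, then $\alpha^*$ agrees with $(\alpha|_{K-i})^*$ on $(K-i)\cap X$. Hence $\alpha^*(i)$ is determined by $K-i$ and $\alpha|_{K-i}$.

\emph{The codes.}
For a labelled set $(K,\alpha)$, define a map on $\F_q^{X\cup\Omega}$ by
\[
 \Phi_{K,\alpha}=\sigma_V+\sum_{i\in K\cap X}\Delta_i,
 \qquad
 \Delta_i=\begin{cases}
 \Psi_i-\sigma_{W_i}&\text{if $i$ is isolated in $K$},\\
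 (x_\infty-x_i)h_i&\text{otherwise},
 \end{cases}
\]
where $x_\infty$ in $\Delta_i$ stands for $x_{\alpha^*(i)}$. Thus
\begin{equation}\label{eq:congruence}
 \Phi_{K,\alpha}(x)\equiv\sigma_V(x)\pmod{W_K}.
\end{equation}
If $|K|=r$, then Lemma~\ref{lem:substitution} shows that $\Phi_{K,\alpha}$ is independent of the coordinates in $K$ and perfect on the other $w$ coordinates.

Suppose that $|K|=r$ and $K=H+i$ with $i\notin H$. If $i$ is isolated in $K$, its removal does not affect which other elements are isolated, so
\begin{equation}\label{eq:one-step}
 \Phi_{K,\alpha}=\Phi_{H,\alpha|_H}+\Delta_i,
 \qquad \Delta_i(x)\in S_i.
\end{equation}
If $i$ is not isolated in $K$, then $W_K=W_H$. For a given $H$, there are only $O(1)$ elements $i$ of this second kind.

We shall choose a labelling $\alpha_K$ and a vector $s_K\in V$ for every $r$-set $K$. Put $P_K=\Phi_{K,\alpha_K}^{-1}(s_K)$, and let $C$ consist of the words of all the sets $P_K$, with the coordinates in $K$ replaced by $*$. On each support $C$ is a perfect code, so equality holds in \eqref{eq:packing}. Two words with different zero sets $K,K'$ have distance at most two only if $|K\cap K'|=r-1$ and they agree outside $K\cup K'$. In that case they extend to a common word of $P_K\cap P_{K'}$. It therefore suffices to arrange that
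\begin{equation}\label{eq:goal}
 P_K\cap P_{K'}=\emptyset\qquad\text{whenever }|K\cap K'|=r-1.
\end{equation}

\emph{The hypergraph.}
Let $\mathcal A$ be the set of classes of $r$-sets. Let $\mathcal B$ be the set of pairs $([H],c)$ with $|H|=r-1$ and $c\in V$. For an $r$-set $K$, an element $i\in K$ and $s\in V$, put
\[
 Y(K,i,s)=\begin{cases}
 s-S_i&\text{if $i$ is isolated in $K$},\\
 s+W_K&\text{otherwise}.
 \end{cases}
\]
A \emph{candidate} is a triple $e=([K],\alpha,s)$, with vertex set
\[
 \{[K]\}\cup\bigl\{([K-i],c):i\in K,\ c\in Y(K,i,s)\bigr\}.
\]
By \textup{(E1)} this set does not depend on the representative $K$. It has size $O(1)$.

Any two distinct vertices lie in $O(1)$ candidates. To see this, note first that $[K]$ and one vertex in $\mathcal B$ leave $O(1)$ choices for $\alpha$ and $s$. So consider distinct vertices $([H],c)$ and $([H'],c')$, arising from elements $i$ and $i'$ of $K$. It is enough to show that there are $O(1)$ possibilities for $K$. If $i\ne i'$, then $K$ is the union of a member of $[H]$ and a member of $[H']$, which gives the bound. If $i=i'$, then $[H]=[H']$ and $c\ne c'$, and there are $O(1)$ choices for $K-i$. Either $i$ is one of the $O(1)$ non-isolated choices, or $c-c'$ is a nonzero vector of $W_i$. In the latter case $c-c'$ determines the component of $i$, and the bound follows again.

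Now give every pair $([H],c+W_H)$, with $|H|=r-1$, a \emph{colour}: a labelling of $[H]$, chosen uniformly and independently. A candidate $e=([K],\alpha,s)$ is \emph{admissible} if $([K-i],c+W_{K-i})$ has colour $\alpha|_{K-i}$ for every isolated $i\in K$ and every $c\in s-S_i$. Let $b(e)=O(1)$ be the number of distinct pairs in this condition. Distinct isolated elements give distinct classes $[K-i]$, so the requirements are compatible, and $e$ is admissible with probability $(r!)^{-b(e)}$. Let $\mathcal G$ contain every admissible candidate $e$ as an edge of multiplicity $(r!)^{b(e)}$. Its codegrees are $O(1)$.

A vertex of $\mathcal A$ lies in $r!N$ candidates, so its expected degree is $r!N$. For a vertex $([H],c)$, condition on the colour $\beta$ of $([H],c+W_H)$. The candidates that contain this vertex through a non-isolated element contribute $O(1)$. For a candidate that contains it through an isolated element $i$, the class $[K]$ is determined by the unit $I_i$, by \textup{(E2)}. Also $s\in c+S_i$, and only the labelling extending $\beta$ can be admissible. Each such candidate has conditional expected multiplicity $r!$. By Lemma~\ref{lem:partition}\textup{(iii)}, the conditional expected degree is at most
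\[
 r!\sum_I|S_I|+O(1)\le(1-\varepsilon)r!N+O(1).
\]

Each degree depends on $O(N)$ colours. By the codegree bound for candidates, changing one colour changes a degree by $O(1)$, provided that it is not the colour on which we conditioned. We use the bounded differences inequality~\cite{McDiarmid}: a function of $n$ independent variables, each affecting it by at most $a$, deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/(na^2))$. A deviation of $N^{2/3}$ thus has probability at most $2\exp(-c_1N^{1/3})$ for a constant $c_1>0$. There are $O(N^r)$ vertices, so for large $m$ some colouring has no such deviation.

Fix this colouring. Lemma~\ref{lem:matching} applies with $D=\lceil(1-\varepsilon/2)r!N\rceil$ and $\delta=\varepsilon/2$. For each $r$-set $K$, let $([K],\alpha_K,s_K)$ be the edge of the resulting matching that covers $[K]$.

\emph{The minimum distance.}
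Suppose that $x\in P_K\cap P_{K'}$, where $K=H+i$, $K'=H+i'$ and $i\ne i'$. Let $\beta$ and $\beta'$ be the restrictions of $\alpha_K$ and $\alpha_{K'}$ to $H$.

Assume first that $K\sim K'$. Then $i$ and $i'$ are isolated and lie in the same unit, and the canonical bijection fixes $H$ pointwise. Hence $s_K=s_{K'}$ and $\beta=\beta'$, and $\Delta_i$ and $\Delta_{i'}$ use the same spare coordinate. Equation \eqref{eq:one-step} gives $\Psi_i(x)=\Psi_{i'}(x)$, contrary to \textup{(S2)}.

Assume now that $K\not\sim K'$. Their edges in the matching are disjoint, so the sets $Y=Y(K,i,s_K)$ and $Y'=Y(K',i',s_{K'})$ are disjoint. Put $Z=\sigma_V(x)+W_H$. If $i$ is not isolated in $K$, then $Y=Z$ by \eqref{eq:congruence}. If $i$ is isolated, then \eqref{eq:congruence} and \eqref{eq:one-step} give
\[
 \Phi_{H,\beta}(x)\in Y\cap Z,
\]
and admissibility shows that $([H],Z)$ has colour $\beta$. The same statements hold for $i'$, $Y'$ and $\beta'$. If one of $i,i'$ is not isolated, it follows that $Y$ meets $Y'$. If both are isolated, then $\beta=\beta'$, and $\Phi_{H,\beta}(x)\in Y\cap Y'$. Both cases are contradictions, which proves \eqref{eq:goal}.
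\end{proof}

\section{Perfect codes in odd characteristic}\label{sec:odd}

We now determine the large weights at which a perfect code with a given number of zeros exists.

\begin{theorem}\label{thm:main}
Let $q\ge5$ be an odd prime power, and let $r\ge1$. For all sufficiently large $w$, the space $J_{q+1}(w+r,w)$ contains a perfect code if and only if
\begin{equation}\label{eq:hamming}
 w=\frac{q^m-1}{q-1}\qquad\text{for some integer }m.
\end{equation}
\end{theorem}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
A ball of radius one in $J_{q+1}(n,w)$ consists of words with the same support. The balls around the words of a perfect code therefore partition each copy of $\F_q^w$, and $1+w(q-1)$ divides $q^w$. Write $q=p^e$ with $p$ prime. Then $1+w(q-1)=p^j$ for some $j$. Since $p^e-1$ divides $p^j-1$, we have $e\mid j$, which gives \eqref{eq:hamming}.
\end{proof}

For sufficiency we need a separated family of cost less than $q-1$. The next lemma supplies an array that controls when two syndrome maps can collide. The lemma after it turns the array into a separated family whose values leave room for further maps.

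\begin{lemma}\label{lem:array}
Let $q\ge5$ be an odd prime power. There is an array $(a_{c,j})_{c,j\in\F_q}$ over $\F_q$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item For every $j$, the map $c\mapsto a_{c,j}$ is a permutation of $\F_q$.
 \item $a_{c,j}+a_{c,j'}\ne0$ for every $c$ and all $j\ne j'$.
 \item For every $c$, the sets $R_{\tau,c}=\{\tau j+a_{c,j}:j\in\F_q\}$ satisfy
 \[
  \sum_{\tau\in\F_q}|R_{\tau,c}|\le q^2-2q+3.
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\subset\F_q^\times$ contain exactly one element of each pair $\{t,-t\}$. Since $q\ge5$, we can choose distinct $a,b\in P$. Start with the array whose row $c$ is constantly $c$, and permute entries within columns as follows.
\begin{itemize}
 \item Column $0$ is unchanged.
 \item In a column $j\in P$, exchange the entries in rows $0$ and $j$.
 \item In column $-a$, put $0,-a,b$ in rows $-a,b,0$, respectively.
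 \item In any other column $j\in-P$, put $0,j,-a,b$ in rows $j,-a,b,0$, respectively.
\end{itemize}
This gives \textup{(i)}. Each row $c$ has exactly one zero, in column $c$. The nonzero entries lie in $P$ for row $0$, in $-P$ for row $-a$, in $\{b,-a\}$ for row $b$, and in $\{c\}$ for every other row $c$. Since $q$ is odd and $a\ne b$, this gives \textup{(ii)}.

The sum in \textup{(iii)} is the size of the union of the $q$ lines $\{(\tau,\tau j+a_{c,j}):\tau\in\F_q\}$, which have distinct slopes. If they were concurrent, then $a_{c,j}$ would be an affine function of $j$. It is not constant, because the row has exactly one zero. It is not a nonconstant affine function either, by \textup{(ii)}. So three of the lines form a triangle, whose union has $3q-3$ points. Every other line meets this union in at least two points. The total is at most $3q-3+(q-3)(q-2)=q^2-2q+3$.
\end{proof}

\begin{example}\label{ex:five}
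For $q=5$, $P=\{1,2\}$, $a=1$ and $b=2$, the array is
\[
 \begin{pmatrix}
 0&1&2&2&2\\
 1&0&1&1&1\\
 2&2&0&4&4\\
 3&3&3&0&3\\
 4&4&4&3&0
 \end{pmatrix}.
\]
For $q=3$ no array satisfies \textup{(i)} and \textup{(ii)}. Each row would contain one zero and two equal nonzero entries, and the nonzero values of the three rows would be pairwise distinct.
\end{example}

Put $E=\F_{q^2}$, $U=\F_q\times E$ and $B=\F_q\times U$. We write $v=(v_1,v_2)$ for $v\in U$, and identify $U$ with the hyperplane $0\times U$ of $B$. The points of $\PP(B)$ outside $\PP(U)$ are spanned by the vectors $(1,v)$, and we index these points and their coordinates by $v\in U$. With $z=\sigma_U(x)$, we have
\[
 \sigma_B(x)=\sum_{v\in U}x_v(1,v)+(0,z).
\]

\begin{lemma}\label{lem:block}
Let $q\ge5$ be an odd prime power. There are a separated family $(\Psi_i)_{i\in U}$ in $B$ and permutations $\pi_i$ of $U$ with the following properties.
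\begin{enumerate}[label=\textup{(\roman*)}]
 \item For every $i\in U$ there is an $\F_q$-valued function $\tau_i$ of $x$ such that
 \[
  \Psi_i(x)-\sigma_B(x)=\bigl(\tau_i,\ \tau_i i+\pi_i(z)-z\bigr).
 \]
 \item For every $\tau\in\F_q$, the set
 \[
  G_\tau=\{(z,\tau i+\pi_i(z)):z,i\in U\}\subseteq U\times U
 \]
 is the edge set of a regular bipartite graph. The degrees $d_\tau$ of these graphs satisfy $\sum_\tau d_\tau\le q^2(q^2-2q+3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a nonsquare $\nu\in\F_q$, an element $\omega\in E\setminus\F_q$, and a nonzero linear map $\lambda:E\to\F_q$. Using the array of Lemma~\ref{lem:array}, put
\[
 \pi_i(z)=\bigl(a_{z_1+\lambda(i_2),\,i_1}+\lambda(i_2),\ z_2+\omega i_2\bigr).
\]
This is a permutation of $U$ by Lemma~\ref{lem:array}\textup{(i)}.

Let $\mu(y)$ be the first nonzero coordinate of $y\in E$ in a fixed basis, with $\mu(0)=0$. The function
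\[
 \eta(v)=v_1^2-\nu\,\mu(v_2)^2\qquad(v\in U)
\]
vanishes only at zero and satisfies $\eta(tv)=t^2\eta(v)$ for $t\in\F_q$. For $i\in U$, define a map to $U\times\F_q$ by
\begin{equation}\label{eq:gamma}
 \Gamma_i(x)=\Bigl(\ \sum_{v\in U}x_v(v-i)+\pi_i(z),\quad
 \sum_{v\in U}x_v\,\eta(v-i)+x_\infty-2i_1\lambda(i_2)\Bigr).
\end{equation}
Define also the linear map $T_i:B\to U\times\F_q$ by
\begin{equation}\label{eq:T}
 T_i(y,u)=\bigl(u-yi,\ (i_1^2+\nu)y-2i_1u_1\bigr).
\end{equation}
If $T_i(y,u)=0$, then $u=yi$ and $(\nu-i_1^2)y=0$, so $(y,u)=0$. Hence $T_i$ is invertible, and we set $\Psi_i=T_i^{-1}\Gamma_i$.

\emph{Property \textup{(S1)}.}
The map $\Gamma_i$ does not depend on $x_i$. The map $v\mapsto v/\eta(v)$ is an involution of $U\setminus\{0\}$. Therefore the vectors $(v,\eta(v))$ with $v\ne0$, together with $(0,1)$, represent every point of $\PP(U\times\F_q)$ outside $\PP(U\times0)$ exactly once. These are the coefficients of $x_{i+v}$ and $x_\infty$ in \eqref{eq:gamma}. The remaining coordinates enter through the perfect map $\pi_i\circ\sigma_U$ to $U\times0$. By Lemma~\ref{lem:substitution}, $\Gamma_i$ is perfect on the coordinates other than $i$, and so is $\Psi_i$.

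\emph{Property \textup{(i)}.}
The $U$-component of $T_i\sigma_B(x)$ is $\sum_vx_v(v-i)+z$. The $U$-component of $T_i(\Psi_i(x)-\sigma_B(x))$ is thus $\pi_i(z)-z$. By \eqref{eq:T} this is \textup{(i)}, with $\tau_i$ the first component of $\Psi_i(x)-\sigma_B(x)$.

\emph{Property \textup{(S2)}.}
Suppose that $\Psi_i(x)=\Psi_j(x)=(y,u)$ with $i\ne j$. By \textup{(i)}, $\tau_i=\tau_j=\tau$ and $\tau i+\pi_i(z)=\tau j+\pi_j(z)$. The $E$-components give $(\tau+\omega)(i_2-j_2)=0$. Hence $i_2=j_2$ and $i_1\ne j_1$. Put $c=z_1+\lambda(i_2)$.

Let $\gamma_i\in\F_q$ be the first coordinate of the $U$-component of $\Gamma_i(x)$, let $g_i$ be the last component of $\Gamma_i(x)$, and define $\gamma_j,g_j$ in the same way. Since $\Gamma_i(x)=T_i(y,u)$ and $\Gamma_j(x)=T_j(y,u)$, we have $\gamma_i=u_1-yi_1$, $\gamma_j=u_1-yj_1$, and
\[
 g_i-g_j=(i_1-j_1)\bigl((i_1+j_1)y-2u_1\bigr)=-(i_1-j_1)(\gamma_i+\gamma_j).
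\]
On the other hand, $i_2=j_2$ gives
\[
 \eta(v-i)-\eta(v-j)=-(i_1-j_1)(2v_1-i_1-j_1).
\]
Substituting in \eqref{eq:gamma}, we obtain
\[
\begin{aligned}
 g_i-g_j&=-(i_1-j_1)\Bigl(\sum_vx_v(2v_1-i_1-j_1)+2\lambda(i_2)\Bigr)\\
 &=-(i_1-j_1)\bigl(\gamma_i+\gamma_j-a_{c,i_1}-a_{c,j_1}\bigr).
\end{aligned}
\]
Comparing the two expressions gives $a_{c,i_1}+a_{c,j_1}=0$, contrary to Lemma~\ref{lem:array}\textup{(ii)}. Property \textup{(S3)} holds with $S=B$.

\emph{Property \textup{(ii)}.}
Given $\tau$ and $(z,u)\in U\times U$, put $y=(u_2-z_2)/(\tau+\omega)\in E$. An index $i$ with $u=\tau i+\pi_i(z)$ must have $i_2=y$. Hence
\[
 (z,u)\in G_\tau\quad\Longleftrightarrow\quad
 u_1-\lambda(y)\in R_{\tau,\,z_1+\lambda(y)}.
\]
For fixed $z$, the element $y$ runs through $E$ as $u_2$ does, and $\lambda(y)$ takes every value $q$ times. So $z$ has degree $q\sum_c|R_{\tau,c}|$. For fixed $u$, the pair $(z_1+\lambda(y),\,u_1-\lambda(y))$ takes every value in $\F_q^2$ exactly $q$ times as $z$ varies. So $u$ has the same degree. Thus $G_\tau$ is regular with $d_\tau=q\sum_c|R_{\tau,c}|$, and Lemma~\ref{lem:array}\textup{(iii)} gives the bound.
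\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
We combine copies of the family in Lemma~\ref{lem:block} with further maps that use the edges missing from the graphs $G_\tau$. The complement of $G_\tau$ in $U\times U$ is regular of degree $f_\tau=q^3-d_\tau$, and
\begin{equation}\label{eq:free}
 \sum_\tau f_\tau\ge q^2(2q-3).
\end{equation}
By K\"onig's theorem, this complement is the disjoint union of the graphs of permutations $\rho_{\tau,1},\ldots,\rho_{\tau,f_\tau}$ of $U$.

Put $k=q^3$. Let $M$ have a basis consisting of vectors $e_a$ for $0\le a\le k$ and $e_{ab}=e_{ba}$ for $0\le a<b\le k$. Embed the grid $\F_q^{k+1}$ in $M$ by
\[
 g(t)=\sum_at_ae_a+\sum_{a<b}t_at_be_{ab}.
\]
An \emph{$a$-line} of the grid is a set $\ell$ on which all coordinates except $t_a$ are fixed. On such a line,
\[
 g(t)=g_\ell+t_ah_\ell,\qquad h_\ell=e_a+\sum_{b\ne a}t_be_{ab},
\]
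where $g_\ell$ is constant. Distinct lines give non-proportional vectors $h_\ell$.

Let $W=M\times U$, with $U$ identified with $0\times U$, and write $z=\sigma_U(x)$ as before. We define two kinds of maps to $W$.

For each $0$-line $\ell$, identify $B$ with $\langle h_\ell\rangle\times U$ by $(y,u)\mapsto(yh_\ell,u)$. For $i\in U$, assign to the point $\langle(h_\ell,i)\rangle$ the map
\begin{equation}\label{eq:first-kind}
\begin{aligned}
 \Phi_{\ell,i}&=\sigma_W-\sigma_B+\Psi_i+(g_\ell,0)\\
 &=\sigma_W+\bigl(g_\ell+\tau_ih_\ell,\ \tau_i i+\pi_i(z)-z\bigr).
\end{aligned}
\end{equation}
Next let $\ell$ be an $a$-line with $a\ge1$, let $\tau$ be the value of $t_0$ on $\ell$, and suppose that $a\le f_\tau$. Assign to the point $p=\langle(h_\ell,0)\rangle$, with representative $(h_\ell,0)$, the map
\begin{equation}\label{eq:second-kind}
 \Phi_\ell=\sigma_W+\bigl(g_\ell+(x_\infty-x_p)h_\ell,\ \rho_{\tau,a}(z)-z\bigr).
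\end{equation}
The assigned points are all distinct; call their set $I$. Lemma~\ref{lem:substitution} gives \textup{(S1)}. We apply it to the subspace $B$ in \eqref{eq:first-kind}, and to the subspaces $p$ and $U$ in \eqref{eq:second-kind}.

Every value of one of these maps has the form
\[
 \sigma_W(x)+(g(t),u-z),\qquad t\in\ell,\quad u\in U,
\]
where $\ell$ is the line of the map. For a map of the first kind, $t_0=\tau_i$ and $(z,u)\in G_{t_0}$. For a map of the second kind, $u=\rho_{t_0,a}(z)$. In particular, \textup{(S3)} holds with $S=g(\F_q^{k+1})\times U$.

To check \textup{(S2)}, suppose that two of the maps agree at $x$. Since $g$ is injective, they have the same $t$ and the same $u$. If both are of the first kind, they belong to the unique $0$-line through $t$, and Lemma~\ref{lem:block} shows that they are the same map. They cannot be of different kinds, because the graph of $\rho_{t_0,a}$ avoids $G_{t_0}$. If both are of the second kind, on an $a$-line and an $a'$-line, then $\rho_{t_0,a}(z)=\rho_{t_0,a'}(z)$. This forces $a=a'$, so the lines and the maps coincide.

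We have constructed a separated family of type $(W,I,S)$ with $|S|=q^{k+4}$. There are $q^k$ lines with $a=0$, and there are $q^{k-1}$ lines for each $a\ge1$ and each value of $t_0$. By \eqref{eq:free},
\[
 |I|=q^{k+3}+q^{k-1}\sum_\tau f_\tau\ge q^{k+1}(q^2+2q-3).
\]
The cost is therefore at most $q^3/(q^2+2q-3)$. This is less than $q-1$, because
\[
 (q-1)(q^2+2q-3)-q^3=q^2-5q+3>0\qquad(q\ge5).
\]
Theorem~\ref{thm:reduction} now gives a perfect code for every large $w$ satisfying \eqref{eq:hamming}.
\end{proof}

Let $A_{q+1}(n,3,w)$ denote the largest size of a code of minimum distance at least three in $J_{q+1}(n,w)$. Every perfect code is diameter perfect~\cite{Etzion}, so we can also compare our codes with the families F1--F6 of diameter perfect codes in~\cite[Section~4]{Etzion}.

\begin{corollary}\label{cor:diameter}
Let $q\ge5$ be an odd prime power and let $r\ge1$. For all sufficiently large $m$ and $w=(q^m-1)/(q-1)$,
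\[
 A_{q+1}(w+r,3,w)=\binom{w+r}{r}q^{\,w-m}.
\]
The codes attaining this value are diameter perfect and belong to none of the families \textup{F1--F6}.
\end{corollary}

\begin{proof}
The formula follows from \eqref{eq:packing} and Theorem~\ref{thm:main}. Put $n=w+r$. Family F1 has $n=w$, family F2 has $q$ a power of two, and families F4 and F5 have minimum distance at least $w$. At minimum distance three, the generalized Steiner systems of family F3 have $\binom nwq^{w-1}/(r+1)$ words, and the codes of family F6 have $\binom nwq^{w-2}$ words. Both sizes differ from ours once $m>2$ and $q^{m-1}>r+1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Perfect constant-weight codes are not confined to alphabets of size $2^k+1$. For every odd prime power $q\ge5$ and every fixed number of zeros, the sphere-packing divisibility condition is the only obstruction at large weight. The proof has two independent parts. One separated family of cost less than $q-1$ suffices for all large Hamming weights, and nonlinear syndrome maps provide such a family in odd characteristic.

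Two questions remain. The first concerns the one odd prime power not covered by Theorem~\ref{thm:main}. By Theorem~\ref{thm:reduction}, a separated family over $\F_3$ of cost less than two would answer it positively.

\paragraph{Question 1.}
Is there a perfect code in $J_4(w+1,w)$ for some $w>1$?

\medskip
The second concerns the number of zeros. Let $w=(q^m-1)/(q-1)$, and consider the $r+1$ supports that contain a fixed set of $w-1$ coordinates. The codewords on these supports restrict to $(r+1)q^{w-m}$ distinct words of $\F_q^{w-1}$. A perfect code therefore requires $r<q^{m-1}$.

\paragraph{Question 2.}
For a fixed odd prime power $q\ge5$, can $J_{q+1}(w+r,w)$ contain a perfect code with $r$ growing linearly in $w$?

\begin{thebibliography}{99}

\bibitem{Beutelspacher}
A.~Beutelspacher, Partial spreads in finite projective spaces and partial designs, \emph{Math. Z.} 145 (1975), 211--229.

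\bibitem{Bose}
R.~C.~Bose, Mathematical theory of the symmetrical factorial design, \emph{Sankhy\=a} 8 (1947), 107--166.

\bibitem{DP}
M.~Delcourt and L.~Postle, Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings, arXiv:2204.08981.

\bibitem{Delsarte}
P.~Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{Etzion}
T.~Etzion, Non-binary diameter perfect constant-weight codes, \emph{IEEE Trans. Inform. Theory} 68 (2022), 891--904. Section numbers refer to arXiv:2109.00613.

\bibitem{EvL}
T.~Etzion and J.~H.~van Lint, On perfect constant weight codes, \emph{IEEE Trans. Inform. Theory} 47 (2001), 2094--2095.

\bibitem{EZZ}
T.~Etzion, X.~Zhang and W.~Zhong, There are no nontrivial perfect codes in the Johnson scheme, arXiv:2609.23128.

\bibitem{Heden}
O.~Heden, A new construction of group and nongroup perfect codes, \emph{Inform. Control} 34 (1977), 314--323.

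\bibitem{Krotov01}
D.~S.~Krotov, Inductive constructions of perfect ternary constant-weight codes with distance 3, \emph{Probl. Inf. Transm.} 37 (2001), 1--9.

\bibitem{Krotov08}
D.~S.~Krotov, On diameter perfect constant-weight ternary codes, \emph{Discrete Math.} 308 (2008), 3104--3114.

\bibitem{LiYuan}
Y.~Li and P.~Yuan, Cyclically covering subspaces and additive perfect codes, arXiv:2611.13044.

\bibitem{LN}
R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{vLT}
J.~H.~van Lint and L.~Tolhuizen, On perfect ternary constant weight codes, \emph{Des. Codes Cryptogr.} 18 (1999), 231--234.

\bibitem{McDiarmid}
C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge University Press, 1989, 148--188.

\bibitem{Romanov}
A.~M.~Romanov, A generalized concatenation construction for $q$-ary 1-perfect codes, arXiv:1711.00189.

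\bibitem{SXK}
M.~Shi, Y.~Xia and D.~S.~Krotov, A family of diameter perfect constant-weight codes from Steiner systems, \emph{J. Combin. Theory Ser. A} 200 (2023), 105790.

\bibitem{Svanstrom}
M.~Svanstr\"om, A class of perfect ternary constant-weight codes, \emph{Des. Codes Cryptogr.} 18 (1999), 223--229.

\bibitem{Wilson}
R.~M.~Wilson, Cyclotomy and difference families in elementary abelian groups, \emph{J. Number Theory} 4 (1972), 17--47.

\end{thebibliography}

\end{document}
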